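\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\haus}{\mathcal{H}^1_{d_L}}

\begin{document}

\title[The Monge problem in geodesic spaces]{A short proof of the
Bianchini--Cavalletti theorem on the Monge problem in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Polish space with a non-branching geodesic Borel distance $d_L$,
whose geodesics are continuous and locally compact. Bianchini and Cavalletti
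proved that a measure which is non-degenerate under translation along the rays
of a $d_L$-cyclically monotone set has atomless conditional probabilities on
those rays, and deduced the existence of a transport map. We give a short proof
in the same generality, using no selection theorem, cross-section or ray map.
The disintegration exists because a ray is determined by its closure, and one
counting inequality excludes both initial points and atoms.

We also recover the criterion for absolute continuity and the transport map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu,\nu$ be Borel probability measures on a Polish space $(X,d)$, and let
$d_L:X\times X\to[0,+\infty]$ be a second distance, Borel, geodesic and
non-branching. The Monge problem asks for a Borel map $T$ with
$T_\sharp\mu=\nu$ which minimizes
\[
\int d_L(x,T(x))\,\mu(dx).
\]
Its central step is to replace a $d_L$-cyclically monotone transference plan by
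a map of equal cost.

We first recall the earlier work. The idea of solving the problem separately on
lower dimensional pieces is due to Sudakov \cite{Sud}, whose argument had a gap
concerning the regularity of the conditional measures. Complete proofs for the
Euclidean distance were found by Evans and Gangbo \cite{EG}, Caffarelli, Feldman
and McCann \cite{CFM}, and Trudinger and Wang \cite{TW}. Riemannian manifolds
were treated in \cite{FM} and arbitrary norms in \cite{CDP}. The metric theory
begins with Bianchini and Cavalletti \cite{BC}, who need neither a Kantorovich
potential nor any semicontinuity of $d_L$. Cavalletti used their construction in
the Wiener space \cite{CavW} and in $\mathsf{RCD}^*$ spaces \cite{CavR}. His
survey \cite{CavO} presents it, again with selection theorems, for proper spaces
with $d=d_L$, and a Lorentzian counterpart is in \cite{Akd}. In Euclidean or
smooth settings rays can also be labelled explicitly, by linear data \cite{Kan}
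or by their midpoints \cite{AM}. Such labels are not available here, since there
is no linear structure and rays may be infinite.

The purpose of this note is to give a simpler proof of the main theorem of
\cite{BC}.

\subsection{Overview of the paper}

We work under the hypotheses of \cite{BC}, listed in Section \ref{Ss:metric}.
A $d_L$-cyclically monotone set $\Gamma$ determines a family of oriented
geodesics, the transport rays. Their inner points form the set $\T$, their
initial points the set $a$, and their final points the set $b$. For $t>0$, let
$A_t$ be the set reached from $A$ by moving forward a length $t$ along the rays.
The main result is \cite[Theorem 1.1]{BC}, to which we add the existence of the
disintegration it refers to.

\begin{theorem}[Corollary \ref{C:dis} and Theorem \ref{T:atoms}]\label{T:A}
Let $\mu\in\mathcal P(X)$, and suppose that $\{t>0:\mu(A_t)>0\}$ is uncountable
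whenever $A$ is Borel and $\mu(A)>0$. Then $\mu(\T)=1$, so that
$\mu(a\cup b)=0$. Moreover $\mu$ has a strongly consistent disintegration along
the rays, and almost all its conditional probabilities have no atoms.
\end{theorem}

We also prove its two companions, \cite[Theorems 1.2 and 6.2]{BC}.

\begin{theorem}[Theorem \ref{T:ac}]\label{T:B}
If the sets $\{t>0:\mu(A_t)>0\}$ in Theorem \ref{T:A} have positive Lebesgue
measure, then almost all conditional probabilities are absolutely continuous
with respect to the Hausdorff measure $\haus$.
\end{theorem}

\begin{theorem}[Theorem \ref{T:monge}]\label{T:C}
If $\mu$ is as in Theorem \ref{T:A} and $\pi\in\Pi(\mu,\nu)$ is concentrated on
$\Gamma$, then some Borel map transports $\mu$ to $\nu$ at the same cost as
$\pi$.
\end{theorem}

The proof of Theorem \ref{T:A} has three parts, as in \cite{BC}. The main
savings are in the second and the third.

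\begin{enumerate}
\item \emph{The rays.} In \cite{BC} the set $\Gamma$ is enlarged twice, and
cyclical monotonicity is proved again after each enlargement. We describe the
resulting relation by walks of least cost, and its properties follow by
concatenating walks. The walks are Rockafellar's chains \cite{Roc}, read as in
the negative cycle criterion for minimum cost flows.

\item \emph{The disintegration.} In \cite{BC} the set $\T$ is cut into countably
many saturated pieces, a cross-section is chosen on each by the
Kuratowski--Ryll-Nardzewski theorem, and the rays are parametrized from it.
We label a ray by the list of basic open sets which it meets. That locally
closed classes are separated in this way is a classical idea from the work of
Glimm \cite{Gli} and Effros \cite{Eff} on orbit spaces.

\item \emph{The atoms.} In \cite{BC} the disintegration is made continuous on a
compact set, the atoms are arranged in Borel graphs by the Lusin--Novikov
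theorem, and the graphs are compared in pairs. We observe that if $A$ has at
most $N$ points on each ray, then
\[
\sum_{t>0}\mu(A_t\cap\T)\le N .
\]
The case $N=1$ is the argument for initial points in \cite[Lemma 5.3]{BC}. The
general case disposes of the atoms, because a probability measure has at most
$N$ atoms of mass at least $1/N$.
\end{enumerate}

Beyond basic measure theory we use only the measurability of analytic sets and
the disintegration of a measure with respect to a Borel map. No result of
\cite{BC} is used. The parts of that paper on currents, stability and the
measure contraction property are not discussed here.

\subsection{Structure of the paper}

Section \ref{S:prel} fixes the setting and states the standard facts we need.
Section \ref{S:rays} constructs the rays, and Section \ref{S:part} the
disintegration. Section \ref{S:reg} completes the proof of Theorem \ref{T:A} and
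proves Theorem \ref{T:B}. In Section \ref{S:monge} the transport map is given by
an explicit formula. Appendix \ref{S:not} collects the notation.

\section{Preliminaries}\label{S:prel}

\subsection{Analytic sets}

All spaces in this subsection and the next are Polish, and measures are
identified with their completions. For $E\subset Y\times Z$ we write
$E(y)=\{z:(y,z)\in E\}$.

A set is \emph{analytic} if it is a projection of a Borel set. Analytic sets are
stable under countable unions and intersections, projections and Borel
preimages. They are \emph{universally measurable}, that is, measurable for every
finite Borel measure \cite[Chapter 4]{Sri}. A $\mu$-measurable map agrees with a
Borel map on a Borel set of full measure. Hence the preimage of an analytic set
under such a map is $\mu$-measurable.

\subsection{Conditional probabilities}

A family of probability measures $(\kappa_y)_{y\in Y}$ on $Z$ is \emph{Borel} if
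$y\mapsto\kappa_y(B)$ is Borel for every Borel set $B$. For such a family and
$E\subset Y\times Z$,
\begin{equation}\label{E:fub}
y\mapsto\kappa_y(E(y))\quad\text{is}\quad
\begin{cases}
\text{Borel}&\text{if $E$ is Borel},\\
\text{universally measurable}&\text{if $E$ is analytic}.
\end{cases}
\end{equation}
The first case is part of Fubini's theorem. For the second, given
$\rho\in\mathcal P(Y)$, enclose $E$ between two Borel sets of equal measure for
$\rho(dy)\kappa_y(dz)$.

\begin{theorem}[{\cite[Theorem 5.3.1]{AGS}}]\label{T:dis}
Let $\rho\in\mathcal P(Z)$, let $q:Z_0\to S$ be a Borel map defined on a Borel
set of full measure, and let $m=q_\sharp\rho$. There is a Borel family of
probability measures $(\rho_\alpha)_{\alpha\in S}$, unique up to an $m$-null
set, such that
\[
\rho=\int\rho_\alpha\,m(d\alpha),\qquad
\rho_\alpha(q^{-1}(\alpha))=1\quad\text{for $m$-a.e.\ }\alpha .
\]
\end{theorem}

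\subsection{The metric setting}\label{Ss:metric}

A \emph{geodesic} is a map $\gamma:I\to X$, defined on an arbitrary interval
$I\subset\R$, such that $d_L(\gamma(s),\gamma(t))=|s-t|$. Throughout, we assume
the five conditions of \cite[Section 2.4]{BC}:
\begin{enumerate}
\item[(H1)] $(X,d)$ is Polish;
\item[(H2)] $d_L:X\times X\to[0,+\infty]$ is a distance and a Borel function;
\item[(H3)] points at finite $d_L$-distance are joined by a geodesic, and two
geodesics $[0,\ell]\to X$ which agree on some $[0,\varepsilon]$,
$\varepsilon>0$, are equal;
\item[(H4)] every geodesic is $d$-continuous;
\item[(H5)] for every geodesic $\gamma$ and every point $x$ on it,
$\gamma^{-1}(\bar B_r(x))$ is compact for some $r>0$.
\end{enumerate}
Balls, closures and Borel sets always refer to $d$. Non-branching is also
expressed in \cite{BC} by the uniqueness of a point $z$ such that a given $y$ is
a midpoint of a given $x$ and $z$. This implies the form in (H3), by repeatedly
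doubling $\varepsilon$.

\subsection{Transference plans}

We write $\Pi(\mu,\nu)$ for the probability measures on $X\times X$ with
marginals $\mu$ and $\nu$. A set $\Gamma\subset\{d_L<+\infty\}$ is
\emph{$d_L$-cyclically monotone} if
\begin{equation}\label{E:Delta}
\Delta:=\sum_{i=0}^n\big(d_L(w_{i+1},z_i)-d_L(w_i,z_i)\big)\ge0,
\qquad w_{n+1}:=w_0,
\end{equation}
for all $n\ge0$ and $(w_0,z_0),\dots,(w_n,z_n)\in\Gamma$. From now on we fix a
Borel set $\Gamma$ with this property. Every $d_L$-cyclically monotone plan of
finite cost is concentrated on such a set.

\section{Transport rays in geodesic spaces}\label{S:rays}

In this section we obtain from $\Gamma$ a partial order on $X$, and show that
the points comparable with an inner point form a geodesic. Up to the diagonal,
the order is the set of oriented transport rays of \cite[Definition 3.2]{BC}.

\begin{definition}\label{D:G}
We write $x\preceq y$ if $x=y$, or if there are
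$(w_0,z_0),\dots,(w_n,z_n)\in\Gamma$ such that $\Delta=0$ and
\[
d_L(w_0,x)+d_L(x,y)+d_L(y,z_n)=d_L(w_0,z_n).
\]
We write $x\prec y$ if also $x\ne y$, and put $G=\{(x,y):x\preceq y\}$.
\end{definition}

The set $G$ is analytic, being a countable union of projections of Borel sets.
Taking $n=0$ gives $\Gamma\subset G$. Since $\Delta=0$ forces
$d_L(w_0,z_n)<+\infty$, the distance $d_L$ is finite on $G$.

A \emph{walk} is a finite sequence of consecutive steps of two kinds:
\begin{itemize}
\item a \emph{direct step} $p\to p'$, where $d_L(p,p')<+\infty$, with cost
$d_L(p,p')$;
\item a \emph{return step} $z\Rightarrow w$, where $(w,z)\in\Gamma$, with cost
$-d_L(w,z)$.
\end{itemize}
The cost of a walk is the sum of the costs of its steps. All the points of a
walk are at finite distance from one another.

\begin{lemma}\label{L:walk}
Every walk from $y$ to $x$ costs at least $-d_L(x,y)$. This value is attained
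if and only if $x\preceq y$.
\end{lemma}

\begin{proof}
A walk without return steps has nonnegative cost, so it can attain the bound
only if $x=y$, and in that case the step $x\to x$ does. In any other walk, merge
consecutive direct steps, which does not raise the cost, and insert steps
$p\to p$ where needed. The walk becomes
\[
y\to z_n\Rightarrow w_n\to z_{n-1}\Rightarrow\cdots\to z_0\Rightarrow w_0\to x .
\]
The cost $c$ of a walk of this form satisfies
\[
c+d_L(x,y)=\Delta+\big(d_L(w_0,x)+d_L(x,y)+d_L(y,z_n)-d_L(w_0,z_n)\big).
\]
Both terms on the right are nonnegative, and their vanishing is the condition in
Definition \ref{D:G}.
\end{proof}

\begin{lemma}\label{L:order}
The relation $\preceq$ is a partial order with the following properties.
\begin{enumerate}
\item If $x\preceq y\preceq z$, then $d_L(x,z)=d_L(x,y)+d_L(y,z)$.
\item If $w\preceq z$ and $d_L(w,x)+d_L(x,y)+d_L(y,z)=d_L(w,z)$, then
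$x\preceq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\preceq y\preceq z$, concatenation gives a walk from $z$ to $x$ of cost
$-d_L(x,y)-d_L(y,z)\le-d_L(x,z)$. By Lemma \ref{L:walk} equality holds and
$x\preceq z$. This proves (1), transitivity and, for $z=x$, antisymmetry.

For (2), take a walk from $z$ to $w$ of cost $-d_L(w,z)$, and add the steps
$y\to z$ and $w\to x$ at its ends. The total cost is $-d_L(x,y)$.
\end{proof}

\begin{definition}
Let $X^+=\{x:\exists y,\ x\prec y\}$ and $X^-=\{x:\exists y,\ y\prec x\}$. The
\emph{transport set} and the sets of \emph{initial} and \emph{final points} are
\[
\T=X^+\cap X^-,\qquad a=X^+\setminus X^-,\qquad b=X^-\setminus X^+ .
\]
Let $R=\{(x,y):x\preceq y\text{ or }y\preceq x\}$. The \emph{transport rays} are
the sets $R(x)$ with $x\in\T$. The \emph{signed distance} on $R$ is
$\sigma(x,y)=d_L(x,y)$ if $x\preceq y$, and $\sigma(x,y)=-d_L(x,y)$ if
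$y\preceq x$.
\end{definition}

The sets $X^\pm$, $\T$, $R$ and the graph of $\sigma$ are analytic. In
particular $a$ and $b$ are universally measurable.

\begin{proposition}\label{P:ray}
Let $x\in\T$.
\begin{enumerate}
\item The set $R(x)$ is totally ordered. It is the image of a geodesic
$\gamma_x:I_x\to X$ with $\gamma_x(0)=x$ and
$\sigma(\gamma_x(s),\gamma_x(t))=t-s$.
\item If $y\in R(x)\cap\T$, then $R(y)=R(x)$. Thus $R$ is an equivalence
relation on $\T$. The class of $x$ is
$[x]:=R(x)\cap\T=\gamma_x(\operatorname{int}I_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1.} Points on opposite sides of $x$ are comparable by transitivity.
Suppose $x\preceq y$, $x\preceq y'$ and $d_L(x,y)\le d_L(x,y')$. Choose
$u\prec x$ and a geodesic from $u$ to $x$. Continue it once by a geodesic from
$x$ to $y$, and once by a geodesic from $x$ to $y'$. Both curves are geodesics
by Lemma \ref{L:order}(1), so by (H3) the first is a restriction of the second.
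Hence $d_L(x,y)+d_L(y,y')=d_L(x,y')$, and $y\preceq y'$ by Lemma
\ref{L:order}(2). Two points below $x$ are compared in the same way, starting
from a point above $x$. So $R(x)$ is totally ordered.

{\it Step 2.} Lemma \ref{L:order}(1) now gives
$\sigma(y,y')=\sigma(x,y')-\sigma(x,y)$ for $y,y'\in R(x)$. Thus
$\sigma(x,\cdot)$ is an increasing isometry of $R(x)$ onto a set
$I_x\subset\R$. By Lemma \ref{L:order}(2), a geodesic from $x$ to a point of
$R(x)$ stays in $R(x)$, so $I_x$ is an interval. Let $\gamma_x$ be the inverse
isometry.

{\it Step 3.} Let $y\in R(x)\cap\T$. Every point of $R(x)$ is comparable with
$y$, so $R(x)\subset R(y)$, and equality follows by symmetry. Consequently a
point of $R(x)$ belongs to $\T$ exactly when $R(x)$ contains points strictly on
both sides of it.
\end{proof}

\section{Partition of the transport set}\label{S:part}

In this section we show that countably many measurable sets separate the classes
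$[x]$. This is the only place where (H5) is used.

Let $(U_n)_{n\in\N}$ be a base of the topology of $X$. Define
$q:\T\to\{0,1\}^{\N}$ by
\[
q_n(x)=1\quad\Longleftrightarrow\quad[x]\cap U_n\ne\emptyset .
\]

\begin{proposition}\label{P:label}
The map $q$ is universally measurable, and $q(x)=q(y)$ if and only if $[x]=[y]$.
\end{proposition}

\begin{proof}
The set $\{q_n=1\}$ is the first projection of
$R\cap(\T\times(\T\cap U_n))$, so it is analytic. Clearly $q$ is constant on
each class.

If $q(x)=q(y)$, then $[x]$ and $[y]$ meet the same open sets, so they have the
same closure $C$. Apply (H4) and (H5) to the restriction of $\gamma_x$ to
$\operatorname{int}I_x$. We get $r>0$ such that $[x]\cap\bar B_r(x)$ is compact,
and therefore $C\cap B_r(x)\subset[x]$. Since $x\in C$, the class $[y]$ has a
point in $B_r(x)$. This point lies in $C$, hence in $[x]$. So $[x]=[y]$.
\end{proof}

\begin{definition}\label{D:dis}
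Let $\mu\in\mathcal P(X)$. Suppose that $\T_0\subset\T$ is a Borel set with
$\mu(\T_0)=1$, and that $q$ is a Borel map from $\T_0$ to a Polish space $S$
such that $q(x)=q(y)$ exactly when $[x]=[y]$. The disintegration
\begin{equation}\label{E:dis}
\mu=\int_S\mu_\alpha\,m(d\alpha),\qquad m=q_\sharp\mu,
\end{equation}
given by Theorem \ref{T:dis} is called a \emph{strongly consistent
disintegration of $\mu$ along the rays}.
\end{definition}

Almost every $\mu_\alpha$ is then concentrated on a single class.

\begin{corollary}\label{C:dis}
Every $\mu\in\mathcal P(X)$ with $\mu(\T)=1$ has a strongly consistent
disintegration along the rays.
\end{corollary}

\begin{proof}
Restrict the map of Proposition \ref{P:label} to a Borel set of full measure on
which it is Borel.
\end{proof}

The arguments below apply to every $q$ as in Definition \ref{D:dis}. In
particular they cover the labelling by points of a cross-section used in
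\cite{BC}.

\section{Regularity of the conditional probabilities}\label{S:reg}

We first introduce the translation along the rays and prove Theorem \ref{T:A}.
We then turn to absolute continuity.

\subsection{Translation of Borel sets}

For a Borel set $A\subset X$ and $t>0$, let
\[
A_t=\{y:\ \exists x\in A,\ x\preceq y,\ d_L(x,y)=t\}.
\]
Any two points $x\prec y$ lie on the ray of a midpoint, by Lemma
\ref{L:order}(2), so this is the evolution along the rays defined in
\cite[Section 5.1]{BC}. The sets $A_t$ and $\{(y,t):y\in A_t\}$ are analytic.
For $y\in\T$,
\begin{equation}\label{E:At}
y\in A_t\quad\Longleftrightarrow\quad -t\in I_y\ \text{ and }\ \gamma_y(-t)\in A .
\end{equation}

\begin{lemma}\label{L:count}
Let $\mu\in\mathcal P(X)$ and $N\in\N$. If the Borel set $A$ has at most $N$
points on each ray, then
\[
\sum_{t>0}\mu(A_t\cap\T)\le N .
\]
In particular only countably many terms are positive.
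\end{lemma}

\begin{proof}
Since $\gamma_y$ is injective, \eqref{E:At} shows that each $y\in\T$ belongs to
$A_t$ for at most $N$ values of $t$. Thus $\sum_{t\in J}\chi_{A_t\cap\T}\le N$
for every finite set $J$. Integrate, and take the supremum over $J$.
\end{proof}

\begin{assumption}\label{A:1}
If $A$ is Borel and $\mu(A)>0$, then $\mu(A_t)>0$ for uncountably many $t>0$.
\end{assumption}

\begin{theorem}\label{T:atoms}
Let $\mu\in\mathcal P(X)$ satisfy Assumption \ref{A:1}. Then $\mu(\T)=1$, and in
\eqref{E:dis} the measure $\mu_\alpha$ has no atoms for $m$-a.e.\ $\alpha$.
\end{theorem}

\begin{proof}
{\it Step 1.} A Borel set $A$ disjoint from $X^+=\T\cup a$ has $A_t=\emptyset$
for all $t>0$, so it is null. Hence $\mu(\T\cup a)=1$. For an arbitrary Borel
set $A$, the set $A_t$ does not meet $a$, and so $\mu(A_t)=\mu(A_t\cap\T)$.
Lemma \ref{L:count} and Assumption \ref{A:1} now give, for every $N$:
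\begin{equation}\label{E:null}
\text{a Borel set with at most $N$ points on each ray is $\mu$-null.}
\end{equation}

{\it Step 2.} A ray is totally ordered, so it contains at most one point of $a$.
By \eqref{E:null} every Borel subset of $a$ is null. Thus $\mu(\T)=1$, and
Corollary \ref{C:dis} applies.

{\it Step 3.} The set
\[
D_N=\big\{x\in\T_0:\ \mu_{q(x)}(\{x\})\ge1/N\big\}
\]
is Borel, by \eqref{E:fub} applied to the diagonal. It has at most $N$ points on
each ray, because the probability measure $\mu_{q(x)}$ is the same for all
$x\in\T_0$ on that ray. By \eqref{E:null}, $\mu(D_N)=0$. So for $m$-a.e.\
$\alpha$ the measure $\mu_\alpha$ is concentrated on
$q^{-1}(\alpha)\setminus\bigcup_ND_N$, and by the definition of $D_N$ no point
of this set is an atom of $\mu_\alpha$.
\end{proof}

This completes the proof of Theorem \ref{T:A}.

\subsection{Absolute continuity}

By \eqref{E:fub} the function $t\mapsto\mu(A_t)$ is Lebesgue measurable, so the
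following strengthening of Assumption \ref{A:1} makes sense.

\begin{assumption}\label{A:2}
If $A$ is Borel and $\mu(A)>0$, then $\mathcal L^1(\{t>0:\mu(A_t)>0\})>0$.
\end{assumption}

\begin{theorem}\label{T:ac}
Let $\mu\in\mathcal P(X)$ satisfy Assumption \ref{A:2}. Then
$\mu_\alpha\ll\haus$ for $m$-a.e.\ $\alpha$.
\end{theorem}

As in \cite{BC}, the point is to exchange the integrations in $t$ and in space.

\begin{proof}
For $y\in\T$ and $A$ Borel, put
\[
\kappa_y(A)=\int_0^\infty e^{-t}\chi_{A_t}(y)\,dt .
\]
This is universally measurable in $y$ by \eqref{E:fub}. By \eqref{E:At},
$\kappa_y$ is the image under the isometry $\gamma_y$ of the measure $e^s\,ds$
on $I_y\cap(-\infty,0)$. So $\kappa_y$ is concentrated on $[y]$ and
$\kappa_y\ll\haus$. Since $\mu(\T)=1$, Fubini's theorem gives
\[
\lambda(A):=\int\kappa_y(A)\,\mu(dy)=\int_0^\infty e^{-t}\mu(A_t)\,dt .
\]
Thus Assumption \ref{A:2} says that $\mu\ll\lambda$. Write $\mu=h\lambda$, with
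$h\ge0$ Borel and zero outside $\T_0$. Let $B\subset X$ and $C\subset S$ be
Borel. As $q$ is constant on $[y]\cap\T_0$,
\[
\int_C\mu_\alpha(B)\,m(d\alpha)=\int_{B\cap q^{-1}(C)}h\,d\lambda
=\int_{q^{-1}(C)}\Big(\int_Bh\,d\kappa_y\Big)\mu(dy).
\]
Disintegrating the last integral and varying $C$, we find that for $m$-a.e.\
$\alpha$
\[
\mu_\alpha(B)=\int\Big(\int_Bh\,d\kappa_y\Big)\mu_\alpha(dy).
\]
Outside a single null set of $\alpha$ this holds for all $B$ in a countable
generating algebra, and hence for all Borel $B$. The right-hand side vanishes
when $\haus(B)=0$.
\end{proof}

\section{Construction of the transport map}\label{S:monge}

In this section we apply the monotone rearrangement on each ray. The
displacement it assigns to a point does not depend on where the origin of the
ray is placed, so no origins have to be selected. We begin with the classical
statement on the line.

\begin{lemma}\label{L:line}
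Let $\tilde\pi\in\mathcal P(\R^2)$ be concentrated on $\{(s,t):s\le t\}$, with
marginals $\tilde\mu$ and $\tilde\nu$, and suppose that $\tilde\mu$ has no
atoms. Put
\[
H(s)=\tilde\mu((-\infty,s]),\quad F(t)=\tilde\nu((-\infty,t]),\quad
\theta(s)=\inf\{t:F(t)\ge H(s)\}.
\]
Then $s\le\theta(s)<+\infty$ for $\tilde\mu$-a.e.\ $s$,
$\theta_\sharp\tilde\mu=\tilde\nu$, and
$\int(\theta(s)-s)\,d\tilde\mu=\int(t-s)\,d\tilde\pi$.
\end{lemma}

\begin{proof}
Since $H$ is continuous, $H_\sharp\tilde\mu$ is the Lebesgue measure on $(0,1)$.
Consider only those $s$ with $0<H(s)<1$. Then $\theta(s)$ is finite, and
$\theta(s)\le t$ is equivalent to $H(s)\le F(t)$. This gives
$\theta_\sharp\tilde\mu=\tilde\nu$.

The hypothesis on $\tilde\pi$ implies $F\le H$. If $\theta(s)<s$, choose a
rational $t$ between them. Then $H(s)\le F(t)\le H(t)\le H(s)$, so $H(s)$ lies
in the countable set $H(\Q)$. Such $s$ form a $\tilde\mu$-null set.

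Finally, every $\pi'\in\Pi(\tilde\mu,\tilde\nu)$ concentrated on $\{s\le t\}$
has the same cost, namely
\[
\int(t-s)\,d\pi'=\int_\R\pi'(\{(s,t):s\le r<t\})\,dr=\int_\R(H(r)-F(r))\,dr .
\qedhere
\]
\end{proof}

\begin{theorem}\label{T:monge}
Let $\pi\in\Pi(\mu,\nu)$ be concentrated on $\Gamma$, and let $\mu$ satisfy
Assumption \ref{A:1}. Then there is a Borel map $T:X\to X$ such that
\[
T_\sharp\mu=\nu,\qquad\int d_L(x,T(x))\,\mu(dx)=\int d_L\,d\pi .
\]
\end{theorem}

\begin{proof}
Take $\T_0$, $q$ and $\mu_\alpha$ as in \eqref{E:dis}, and disintegrate
$\pi=\int\pi_\alpha\,m(d\alpha)$ with respect to $(x,y)\mapsto q(x)$. Let
$\nu_\alpha$ be the second marginal of $\pi_\alpha$. For $m$-a.e.\ $\alpha$, the
plan $\pi_\alpha$ is concentrated on $\Gamma\cap(q^{-1}(\alpha)\times X)$, its
first marginal is $\mu_\alpha$ by uniqueness, and $\mu_\alpha$ has no atoms by
Theorem \ref{T:atoms}. Call such $\alpha$ \emph{good}.

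{\it Step 1.} Consider the analytic sets
$L_t=\{(x,y)\in R:\sigma(x,y)\le t\}$. For $x\in\T_0$ define
\[
\tau(x)=\inf\big\{t\in\Q:\ \nu_{q(x)}(L_t(x))\ge\mu_{q(x)}(L_0(x))\big\}
\in[-\infty,+\infty].
\]
By \eqref{E:fub}, $\tau$ is $\mu$-measurable. Put
\[
T(x)=\gamma_x(\tau(x))\quad\text{on }D=\{x\in\T_0:\tau(x)\in I_x\},
\qquad T(x)=x\quad\text{elsewhere}.
\]
For $B$ Borel, $D\cap T^{-1}(B)$ is the preimage under $x\mapsto(x,\tau(x))$ of
the analytic set
\[
\{(x,t):\ \exists y\in B,\ (x,y)\in R,\ \sigma(x,y)=t\}.
\]
Hence $D$ (take $B=X$) and $T$ are $\mu$-measurable.

{\it Step 2.} Fix a good $\alpha$ and a point $x_0\in q^{-1}(\alpha)$, and write
$\gamma=\gamma_{x_0}$, $I=I_{x_0}$. Being continuous and injective on a
$\sigma$-compact set, $\gamma$ is a Borel isomorphism onto the $\sigma$-compact
set $R(x_0)$. Since $\Gamma\subset G$, Proposition \ref{P:ray} gives
$\pi_\alpha=(\gamma\times\gamma)_\sharp\tilde\pi$, with $\tilde\pi$ concentrated
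on $\{(s,t)\in I^2:s\le t\}$. Apply Lemma \ref{L:line} to $\tilde\pi$. If
$x=\gamma(s)\in q^{-1}(\alpha)$, then
\[
\gamma_x=\gamma(s+\cdot),\qquad\nu_\alpha(L_t(x))=F(s+t),\qquad
\mu_\alpha(L_0(x))=H(s).
\]
As $F$ is nondecreasing, it follows that $\tau(x)=\theta(s)-s$. Moreover
$\theta(s)\in I$ for $\tilde\mu$-a.e.\ $s$, because $\tilde\nu(I)=1$. Hence
$T\circ\gamma=\gamma\circ\theta$ holds $\tilde\mu$-a.e., and the lemma yields
\begin{equation}\label{E:fibre}
T_\sharp\mu_\alpha=\nu_\alpha,\qquad
\int d_L(x,T(x))\,\mu_\alpha(dx)=\int d_L\,d\pi_\alpha .
\end{equation}

{\it Step 3.} Make $T$ Borel by changing it on a $\mu$-null Borel set. That set
is $\mu_\alpha$-null for $m$-a.e.\ $\alpha$, so \eqref{E:fibre} still holds
almost everywhere. Integrating it with respect to $m$ proves the theorem.
\end{proof}

\begin{remark}
In \cite[Section 3]{BC} the mass at final points and outside the rays is set
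aside before Assumption \ref{A:1} is imposed. That formulation is covered too.
Suppose that $\mu(X^+)>0$ and that the assumption holds only for the restriction
of $\mu$ to $X^+=\T\cup a$. Apply the results above, with the same $\Gamma$, to
the normalized restrictions of $\mu$ to $X^+$ and of $\pi$ to $X^+\times X$. The
rest of $\pi$ lies on the diagonal, so one extends $T$ by the identity. If
$\mu(X^+)=0$, the identity itself is the required map.
\end{remark}

\appendix
\section{Notation}\label{S:not}

\begin{tabbing}
\hspace{3.2cm}\=\kill
$\mathcal P(X)$ \> Borel probability measures on $X$\\
$B_r(x)$, $\bar B_r(x)$ \> open and closed balls for $d$\\
$\chi_A$, $E(y)$ \> indicator function of $A$, section of $E$ at $y$\\
$\Gamma$, $\Delta$ \> cyclically monotone set and the sum \eqref{E:Delta}\\
$\preceq$, $G$ \> the order of Definition \ref{D:G} and its graph\\
$R$, $\sigma$ \> comparable pairs and their signed distance\\
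$\T$, $a$, $b$ \> inner, initial and final points of the rays\\
$\gamma_x:I_x\to R(x)$ \> the ray through $x$, with origin at $x$\\
$[x]$ \> the ray through $x$ without its end points\\
$q$, $m$, $\mu_\alpha$ \> labelling map, quotient measure, conditional probabilities\\
$A_t$ \> forward translate of $A$ along the rays
\end{tabbing}

\end{document}
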